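\documentclass[11pt, a4paper]{article}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{cite}
\usepackage{indentfirst}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cN}{\mathcal{N}}

\title{A short proof of uniqueness of the infinite cluster\\ for monotone percolation models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Panagiotis and Stauffer proved that a monotone automaton with connected avalanches, run from an insertion-tolerant particle configuration on $\Z^d$, produces exactly one infinite cluster throughout its supercritical phase. We give a short, self-contained proof of their theorem. The idea is to define trifurcations by removing particles from the input instead of removing vertices from the output. Disjoint trifurcations of this kind in a cube inject into the boundary of the cube, so one count in the style of Burton and Keane suffices. No auxiliary percolation, mass transport or multi-valued map is needed. The argument involves only one measure, so it also excludes multiple infinite clusters at a positive critical point.
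\end{abstract}

\section{Introduction}

This note concerns site percolation on $\Z^d$ in which the open set $T(\xi)$ is the output of a monotone automaton $T$. The input $\xi$ is a random particle configuration, whose law $\PP_p$ increases with a parameter $p\in[0,1]$. Examples include the set of vertices that topple in the Abelian sandpile or in activated random walk, and the final occupied set of bootstrap percolation. Let $\cN=\cN(\xi)$ count the infinite clusters of $T(\xi)$, and set
\[
p_c:=\inf\{p\in[0,1]:\ \PP_p(\cN\geq 1)>0\}.
\]

For Bernoulli percolation, the bound $\cN\leq 1$ is due to Aizenman, Kesten and Newman \cite{AKN87}. The standard proof today has two parts. Following Newman and Schulman \cite{NS81}, one excludes $2\leq\cN<\infty$ by opening a large cube. Following Burton and Keane \cite{BK89}, one excludes $\cN=\infty$ by showing that trifurcations would have positive density, although their number in a cube is at most the size of its boundary. It is enough that the percolation be insertion-tolerant, as shown by Gandolfi, Keane and Newman \cite{GKN92}; see also the survey \cite{HJ06}.

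For an automaton, insertion tolerance of the input need not pass to the output. Particles added to a cube that meets three infinite clusters may start an infinite avalanche, which can join those clusters far from the cube. The cube then fails to be a trifurcation. Fey, Meester and Redig \cite{FMR09} asked whether uniqueness holds for the toppled set of the sandpile. Panagiotis and Stauffer \cite{PS26} answered this with the following theorem, whose hypotheses are recalled in Section~\ref{sec:def}.

\begin{theorem}[Panagiotis and Stauffer]\label{thm:main}
Assume \textbf{R1}--\textbf{R4} and \textbf{D1}--\textbf{D4}. Then $\PP_p(\cN=1)=1$ for all $p>p_c$.
\end{theorem}

Their proof, the only earlier one that we know of, couples three parameter values. It applies the Burton--Keane theorem to an auxiliary insertion-tolerant percolation built from the lower two. Mass transport, used as by H\"aggstr\"om and Peres \cite{HP99}, shows that an infinite cluster at the top parameter attains its distance to the auxiliary infinite cluster infinitely often. A multi-valued map then joins the two clusters. We bypass this construction and prove a statement about a single measure, from which Theorem~\ref{thm:main} follows in a few lines.

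\begin{theorem}\label{thm:single}
Let $T$ satisfy \textbf{D1}--\textbf{D4}, and let the law $\PP$ of $\xi$ be translation-invariant, ergodic and insertion-tolerant. Then $\PP(\cN\leq 1)=1$.
\end{theorem}

We keep the classical outline of \cite{NS81,BK89} and change the object being counted. Call a cube a \emph{latent trifurcation} if it holds enough particles to be open on its own, and if, after removing some of these particles and running the automaton afresh, we see three infinite clusters meeting it. Filling a cube that meets three infinite clusters always creates a latent trifurcation, whatever the avalanche does, because the new particles can be removed again. What needs proof is the boundary bound, since each cube now has its three clusters in a different configuration. We compare two such configurations through their minimum, and this gives an explicit injection into the boundary.

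\section{Definitions}\label{sec:def}

We use the setting of \cite{PS26}. Fix a threshold $t>0$. A \emph{configuration} is an element of $\Omega=[0,\infty)^{\Z^d}$. Configurations are ordered coordinatewise, and $\tau_x$ denotes translation by $x$. For $B\subset\Z^d$, we write
\[
\eta\leq_B\xi \qquad\text{if $\eta\leq\xi$ on $B$ and $\eta=\xi$ outside $B$.}
\]
A \emph{cube} of side $n$ is a translate of $\{1,\dots,n\}^d$. The boundary $\partial\Lambda$ of a set $\Lambda$ consists of its vertices that have a neighbour outside $\Lambda$. A probability measure $\PP$ on $\Omega$ is \emph{insertion-tolerant} if, for each $x\in\Z^d$,
\begin{equation}\label{eq:IT}
\PP\big(\xi_x\geq t \,\big|\, (\xi_y)_{y\neq x}\big)>0\quad\text{almost surely.}
\end{equation}

\textbf{The underlying randomness.} In Theorem~\ref{thm:main}, $(\PP_p)_{p\in[0,1]}$ is a family of probability measures on $\Omega$. Whenever $p_1<p_2<p_3$, the measures $\PP_{p_1},\PP_{p_2},\PP_{p_3}$ are assumed to have a coupling $(X,Y,Z)$ with the following properties.
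\begin{enumerate}
\item[\textbf{R1}] The law of $(X,Y,Z)$ is translation-invariant.
\item[\textbf{R2}] Almost surely, $X\leq Y\leq Z$.
\item[\textbf{R3}] For some $\varepsilon>0$ and all $x$, the conditional probability of $Y_x\geq t$ given $X$ and $(Y_y)_{y\neq x}$, and that of $Z_x\geq t$ given $X$, $Y$ and $(Z_y)_{y\neq x}$, are almost surely at least $\varepsilon$.
\item[\textbf{R4}] The law of $(X,Y,Z)$ is ergodic: translation-invariant events have probability $0$ or $1$.
\end{enumerate}

\textbf{The dynamics.} The automaton is a measurable map $T:\Omega\to\{0,1\}^{\Z^d}$. We identify $T(\xi)$ with the set of vertices where it equals $1$, and call the connected components of this set \emph{clusters}. The following are assumed for all $\xi,\eta\in\Omega$ and $x\in\Z^d$.
\begin{enumerate}
\item[\textbf{D1}] $T(\tau_x\xi)=\tau_xT(\xi)$.
\item[\textbf{D2}] If $\eta\leq\xi$, then $T(\eta)\subset T(\xi)$.
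\item[\textbf{D3}] If $\xi_x\geq t$, then $x\in T(\xi)$.
\item[\textbf{D4}] If $\eta\leq_{\{x\}}\xi$ and $C$ is an infinite cluster of $T(\xi)$ with $x\notin C$, then each vertex of $C$ lies in an infinite cluster of $T(\eta)$.
\end{enumerate}

The map may also be random. In that case $T=T_\theta$ for an auxiliary random field $\theta$ independent of the particles, such as the instruction stacks of activated random walk. Translations move $\theta$ together with the particles, and invariance and ergodicity refer to the joint law. This convention is implicit in Step~1 of \cite{PS26}, and it adds no condition when $\theta$ is i.i.d. Our proofs apply as written, with $\theta$ treated as one more coordinate that is never modified, so we omit it from the notation.

All measures are completed. Some events below have the form ``there exists $\eta$ such that \dots''. These are projections of Borel sets, and are therefore measurable for every completed Borel probability measure \cite[Theorem 21.10]{Kechris}.

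\begin{example}
The toppled set of the Abelian sandpile satisfies \textbf{D1}--\textbf{D4} with $t=2d$; see \cite[Section 2]{PS26}. For i.i.d.\ initial heights, either \eqref{eq:IT} holds or almost surely nothing topples. Hence Theorem~\ref{thm:single} gives $\cN\leq1$ almost surely for every i.i.d.\ initial law.
\end{example}

\section{Proof of main result}

We use \textbf{D4} only through the following observation, which also appears implicitly in Step~3 of \cite{PS26}.

\begin{lemma}\label{lem:lower}
If $B$ is finite and $\eta\leq_B\xi$, then every infinite cluster $C$ of $T(\xi)$ that avoids $B$ is also a cluster of $T(\eta)$.
\end{lemma}

\begin{proof}
By lowering one coordinate at a time, we may assume that $B$ is a single vertex. Then $C\subset T(\eta)$ by \textbf{D4}, and $T(\eta)\subset T(\xi)$ by \textbf{D2}.
\end{proof}

A cube $B$ is a \emph{latent trifurcation} of $\xi$ if $\xi\geq t$ on $B$ and there exists $\eta\leq_B\xi$ such that at least three infinite clusters of $T(\eta)$ meet $B$.

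\begin{proof}[Proof of Theorem~\ref{thm:single}]
We first show that latent trifurcations almost surely do not occur, and then that multiple infinite clusters would produce them.

\medskip
\textbf{Step 1: every cube is a latent trifurcation with probability zero.}
Fix $\xi\in\Omega$ and a cube $\Lambda$, and let $\mathcal{F}$ be a family of pairwise disjoint latent trifurcations of $\xi$ contained in $\Lambda$. We claim that
\begin{equation}\label{eq:count}
|\mathcal{F}|\leq|\partial\Lambda|.
\end{equation}
For each $B\in\mathcal{F}$, choose a configuration $\eta^B\leq_B\xi$ and three distinct infinite clusters of $T(\eta^B)$ that meet $B$. Call these clusters the \emph{branches} of $B$. For distinct $B,B'\in\mathcal{F}$:
\begin{enumerate}
\item[(a)] at most one branch of $B$ meets $B'$;
\item[(b)] if a branch $C$ of $B$ avoids $B'$, then $B\cup C$ is a connected subset of $T(\eta^{B'})$.
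\end{enumerate}
Indeed, $\eta^B=\xi\geq t$ on $B'$, so by \textbf{D3} the cube $B'$ lies in a single cluster of $T(\eta^B)$. This proves (a). In the same way, $B\subset T(\eta^{B'})$. For (b), put $\zeta=\min(\eta^B,\eta^{B'})$. Outside $B'$ we have $\eta^{B'}=\xi\geq\eta^B$, so $\zeta\leq_{B'}\eta^B$. Lemma~\ref{lem:lower} and \textbf{D2} give $C\subset T(\zeta)\subset T(\eta^{B'})$. Since $C$ meets $B$, (b) follows.

Now put a total order on $\partial\Lambda$. A branch is infinite, is connected and meets $\Lambda$, so it meets $\partial\Lambda$. Its \emph{label} is the smallest vertex of $\partial\Lambda$ that it contains. The three branches of $B$ have distinct labels; let $m(B)$ be the largest of them. To prove \eqref{eq:count}, we show that $m:\mathcal{F}\to\partial\Lambda$ is injective.

Suppose that $m(B)=m(B')=v$ with $B\neq B'$, and let $C$ and $C'$ be the branches of $B$ and $B'$ labelled $v$. By (a), one of the other two branches of $B$ avoids $B'$. By (b), the cluster of $T(\eta^{B'})$ containing $B$ therefore contains a vertex of $\partial\Lambda$ smaller than $v$. This cluster cannot be $C'$, so $C'$ avoids $B$. By symmetry, $C$ avoids $B'$. But then (b) shows that $B\cup C$ is a connected subset of $T(\eta^{B'})$ containing $v$, so $B\subset C'$. This contradiction proves \eqref{eq:count}.

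Given a cube $B$ of side $n$, tile a cube $\Lambda$ of side $nL$ by $L^d$ translates of $B$. Apply \eqref{eq:count} to the tiles that are latent trifurcations and take expectations. By \textbf{D1} and translation invariance,
\[
L^d\,\PP(B\text{ is a latent trifurcation})\leq|\partial\Lambda|\leq 2d\,(nL)^{d-1}.
\]
Letting $L\to\infty$ completes Step~1.

\medskip
\textbf{Step 2: filling a cube.}
By ergodicity, $\cN$ almost surely equals a constant $k\in\{0,1,\dots,\infty\}$. Suppose that $k\geq2$. For a large enough cube $B$, the event
\[
A=\{\cN=k,\text{ and at least $\min(k,3)$ infinite clusters meet }B\}
\]
has positive probability. We claim that so does
\[
A^+=\{\xi:\ \xi\geq t\text{ on }B,\text{ and }\eta\leq_B\xi\text{ for some }\eta\in A\}.
\]
To see this, choose $F\subset B$ such that $A_F=\{\eta\in A:\{x\in B:\eta_x<t\}=F\}$ has positive probability. The event that $\xi$ agrees outside $F$ with some member of $A_F$ contains $A_F$ and does not depend on the coordinates in $F$. Applying \eqref{eq:IT} once for each vertex of $F$, we find that its intersection with $\{\xi\geq t\text{ on }F\}$ has positive probability. This intersection is contained in $A^+$, which proves the claim.

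If $k\geq3$, then $B$ is a latent trifurcation of every $\xi\in A^+$, contrary to Step~1. If $k=2$, take $\xi\in A^+$ and a corresponding $\eta\in A$. All infinite clusters of $T(\eta)$ meet $B$, so by Lemma~\ref{lem:lower} all infinite clusters of $T(\xi)$ meet $B$. Since $B\subset T(\xi)$ by \textbf{D3}, we get $\cN\leq1$ on $A^+$, contrary to $k=2$. Hence $k\leq1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Given $p>p_c$, choose $p_1<p_2<p_3=p$ with $\PP_{p_1}(\cN\geq1)>0$, and let $(X,Y,Z)$ be the corresponding coupling. The law $\PP_p$ of $Z$ is translation-invariant by \textbf{R1}, ergodic by \textbf{R4}, and insertion-tolerant by \textbf{R3} and the tower property. Thus $\PP_p(\cN\leq1)=1$ by Theorem~\ref{thm:single}. By \textbf{R2} and \textbf{D2} we have $T(X)\subset T(Z)$, so $\PP_p(\cN\geq1)>0$. By ergodicity, this probability equals $1$.
\end{proof}

\begin{remark}
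The bound $\PP_p(\cN\leq1)=1$ used only that $p$ is the largest of three parameters. It therefore holds for every $p>0$, including $p=p_c$ when $p_c>0$.
\end{remark}

\begin{remark}
Properties (a) and (b) play the role of the compatibility of boundary partitions in \cite{BK89}. Labelling branches by their smallest element and retaining the largest label is a familiar device for trees, akin to the elder rule of persistent homology \cite{EH10}. It suits the present setting because injectivity is checked on two cubes at a time. We never need one configuration in which all the cubes are trifurcations.
\end{remark}

\begin{remark}
As in \cite{PS26}, the lattice can be replaced by a connected, locally finite, amenable vertex-transitive graph, with automorphisms in place of translations. Use balls $B_n(x)$ in place of the cubes $B$, and note that \eqref{eq:count} holds for any finite $\Lambda$. Passing to a maximal disjoint subfamily shows that at most $|B_{2n}|\,|\partial\Lambda|$ vertices $x$ are centres of latent trifurcations $B_n(x)\subset\Lambda$. Step~1 follows by taking $\Lambda$ along a F{\o}lner sequence, and Step~2 is unchanged.
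\end{remark}

\end{document}
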